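\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Radial solutions with any number of nodes for quasilinear Schr\"odinger equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Candela and Salvatore found one bounded radial solution of a quasilinear equation with principal part $-\operatorname{div}(A(|x|,u)|\nabla u|^{p-2}\nabla u)$ in $\R^N$, assuming Sobolev-subcritical growth and Ambrosetti--Rabinowitz conditions. Under weaker hypotheses we find, for every $k\ge0$, two bounded radial solutions with exactly $k$ nodes. We need no oddness, no Nehari monotonicity and no regularity in $x$. Without the Ambrosetti--Rabinowitz conditions, the conclusion holds for almost every value of a parameter, and an example shows that exceptional values occur. We exclude them for a class of asymptotically autonomous equations. For $A=A_1(|x|)+A_2(|x|)|u|^{ps}$ and a power nonlinearity $|u|^{\mu-2}u$, the results cover every $s>0$ and the whole range $p<\mu<(1+s)p^*$.
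\end{abstract}

\section{Introduction}

Let $N\ge2$, $p>1$ and $p'=p/(p-1)$. Put $p^*=Np/(N-p)$ if $p<N$ and $p^*=\infty$ otherwise. We study
\[
-\operatorname{div}\big(A(|x|,u)|\nabla u|^{p-2}\nabla u\big)+\tfrac1pA_t(|x|,u)|\nabla u|^p+V(|x|)|u|^{p-2}u=\lambda g(|x|,u)
\quad\text{in }\R^N. \tag{$P_\lambda$}
\]
We write $r=|x|$ and $G(r,t)=\int_0^tg(r,\tau)\,d\tau$. The model case is
\begin{equation}\label{model}
A(r,t)=A_1(r)+A_2(r)|t|^{ps},\qquad g(r,t)=Q(r)|t|^{\mu-2}t .
\end{equation}

\subsection{Previous results}

Candela and Salvatore \cite{CS} prove that $(P_1)$, with $V=1$ and $N\ge3$, has one nontrivial bounded radial solution. Their coefficients are measurable in $r$, and $A$ is $C^1$ in $t$. Their main assumptions are:
\begin{itemize}
\item $|g|\le C(|t|^{p-1}+|t|^{q-1})$ with $p<q<p^*$;
\item $tA_t\ge-(p-\alpha_1)A$ for large $|t|$, with $\alpha_1>0$;
\item the Ambrosetti--Rabinowitz conditions (AR) below, with $G>0$ for $t\neq0$.
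\end{itemize}
For the model this means $ps>1$ and $p(1+s)<\mu<p^*$.

Later work on this operator gives one bounded solution when symmetry is replaced by assumptions on the potential \cite{CSS}. Mennuni and Salvatore \cite{MS} obtain a positive and a negative radial solution for sub-$p$-linear $g$ and more general Lagrangians. On bounded domains, supercritical growth and multiplicity for even functionals are treated in \cite{CPS}.

More is known when the principal part does not depend on $x$. For $-\Delta u+Vu-u\Delta(u^2)=g(u)$, radial solutions with $k$ nodes were found by Deng, Peng and Wang \cite{DPW} for powers $4<\mu<2\cdot2^*$. Zhang, Meng and Zhang \cite{ZMZ} found them for asymptotically cubic $g$ with $g(t)/t^3$ monotone on each half-line. Bao and Han \cite{BH} obtain radial solutions with arbitrarily many sign changes for $p=2$, coefficients $a_{ij}(u)\in C^{1,\alpha}$ and pure powers $2<\mu<2\cdot2^*$, by constrained minimization. See also \cite{RS} for ground states in that range and \cite{JL} for sign-changing solutions with locally superlinear terms.

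For semilinear equations, the classical construction of nodal solutions \cite{Ne,BW} uses the monotonicity of $g(r,t)/|t|$. Radial solutions for Berestycki--Lions nonlinearities and a differentiable potential are obtained in \cite{AP,Ki}. In \cite{AP}, and in the recent infinite-mass version \cite[Theorem 1.3]{HLLZ}, $(x\cdot\nabla V)^+$ must be small in $L^{N/2}$.

We know of no result that prescribes the number of nodes for the class of equations in \cite{CS}. In that class the change of variable that makes the equation semilinear is not available. There is no Pohozaev identity, and the energy may have several critical points on a ray.

\subsection{New results}

Conditions in $r$ are understood almost everywhere, and limits as $r\to\infty$ are essential limits. Put $dm=r^{N-1}dr$ and
\[
f=\lambda g-V|t|^{p-2}t,\qquad F=\lambda G-\tfrac1pV|t|^p,\qquad
K(u)=\frac1p\int\big(A(r,u)|u'|^p+V|u|^p\big)\,dm .
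\]
A \emph{solution} on a subinterval of $[0,\infty)$ is a locally Lipschitz function $u$ for which there is a locally absolutely continuous $w$ with
\begin{equation}\label{ode}
w=r^{N-1}A(r,u)|u'|^{p-2}u',\qquad
w'=r^{N-1}\big(\tfrac1pA_t(r,u)|u'|^p-f(r,u)\big)\quad\text{a.e.}
\end{equation}
The term $A_t|u'|^p$ is read as $0$ where $u=0$. A \emph{bound state} on $[a,b]$, where $0\le a<b\le\infty$, is a bounded solution $u\not\equiv0$ with $K(u)<\infty$, $w(a)=0$ and $u(b)=0$. It has \emph{type} $(k,\sigma)$, with $\sigma=\pm1$, if $\sigma u(a)>0$ and $u$ has exactly $k$ zeros in $(a,b)$. All these zeros are sign changes, by Lemma \ref{basic}.

A bound state on $[0,\infty)$ belongs to $X=W^{1,p}(\R^N)\cap L^\infty(\R^N)$. Integrating \eqref{ode} against spherical means shows that it satisfies $(P_\lambda)$ against every compactly supported test function in $X$. If $A_t$ is bounded for bounded $t$, a cut-off extends this to all of $X$. It is then a weak bounded radial solution in the sense of \cite{CS}.

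We say that $(P_\lambda)$ has a \emph{full nodal family} if it has a bound state on $[0,\infty)$ of type $(k,\sigma)$ for every $k\ge0$ and both signs $\sigma$.

The standing assumptions are the following.

\begin{itemize}
\item[(B)] $V$ is measurable and lies between two positive constants. $A$ and $g$ are Carath\'eodory functions, $A\ge a_0>0$ and $A(r,\cdot)\in C^1(\R\setminus\{0\})$. Uniformly in $r$, $g(r,t)=o(|t|^{p-1})$ as $t\to0$. There is $\gamma\in(0,1]$ such that, for every $M$,
\[
A+|g|\le C_M,\qquad |A_t|\le C_M|t|^{\gamma-1}\qquad(r>0,\ 0<|t|\le M).
\]
\item[(S)] If $p\le N$, there are $s\ge0$ and $\rho,T,C>0$ such that
\begin{equation}\label{origin}
A\ge |t|^{ps}/C,\qquad tA_t\ge-CA\qquad(r<\rho,\ |t|\ge T),
\end{equation}
and $\hat g(M):=\esssup_{r<\rho}\max_{|t|\le M}g(r,t)\sgn t$ satisfies, as $M\to\infty$,
\[
\hat g(M)=o\big(M^{(1+s)p^*-1}\big)\ \text{ if }p<N,\qquad
\log(1+\hat g(M))=o\big(M^{(1+s)p'}\big)\ \text{ if }p=N.
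\]
\item[(F)] One of the following holds.
\begin{itemize}
\item[(F1)] There are $\xi_-<0<\xi_+$ with $\liminf_{r\to\infty}\big(G(r,\xi_\pm)-\frac1pV(r)|\xi_\pm|^p\big)>0$.
\item[(F2)] For some $\nu\ge p$ and for $r$ in some open interval, $A\le C(1+|t|^{\nu-p})$, $G\ge-C$, and $G(r,t)/|t|^\nu\to\infty$ as $|t|\to\infty$ (pointwise in $r$).
\end{itemize}
\end{itemize}
Note that (S) restricts growth only near $r=0$.

To reach the value $\lambda=1$ we use either
\begin{itemize}
\item[(AR)] there are $\mu>p$ and $\alpha>0$ with $(\mu-p)A-tA_t\ge\alpha A$ and $\mu G\le tg$ for $r>0$, $t\ne0$,
\end{itemize}
or three local conditions, concerning infinity, the middle region and the origin.
\begin{itemize}
\item[(I)] As $r\to\infty$, $V\to V^\infty$; $A\to A^\infty(t)$ and $g\to g^\infty(t)$ locally uniformly in $t$; and $A_t\to A_t^\infty$ locally uniformly in $t\ne0$. Put $f^\infty=g^\infty-V^\infty|t|^{p-2}t$ and $F^\infty=\int_0^tf^\infty$. There are $\zeta_-<0<\zeta_+$ with
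\[
F^\infty<0\ \text{ on }(\zeta_-,\zeta_+)\setminus\{0\},\qquad F^\infty(\zeta_\pm)=0,\qquad \zeta_\pm f^\infty(\zeta_\pm)>0 .
\]
\item[(M)] For each compact interval $I\subset(0,\infty)$ there are $q\ge p-1$ and $T,C>0$ with
\[
A\ge|t|^{q+1-p}/C,\qquad tA_t\le pqA,\qquad tg\ge-C|t|^{q+1}\qquad(r\in I,\ |t|\ge T).
\]
\item[(O)] For some $\rho,T>0$, one of the following holds.
\begin{itemize}
\item[(O1)] \eqref{origin} holds for some $s\ge0$, and $\hat g(M)=O(M^{p(1+s)-1})$.
\item[(O2)] The inequalities in (AR), and $G\ge0$, hold for $r<\rho$ and $|t|\ge T$.
\item[(O3)] $A$ and $g$ do not depend on $r$ for $r<\rho$. ($V$ may depend on $r$.)
\end{itemize}
\end{itemize}
The condition on $F^\infty$ is the one-dimensional condition of Berestycki and Lions \cite{BL}. Condition (I) implies (F1) and requires no rate of convergence.

\begin{theorem}\label{main}
Assume {\rm(B), (S)} and {\rm(F)}.
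\begin{itemize}
\item[\rm(a)] $(P_\lambda)$ has a full nodal family for almost every $\lambda\ge1$.
\item[\rm(b)] If {\rm(AR)} holds, then $(P_1)$ has a full nodal family.
\item[\rm(c)] If {\rm(I), (M)} and {\rm(O)} hold, then $(P_1)$ has a full nodal family.
\end{itemize}
\end{theorem}

Part (b) contains the main theorem of \cite{CS}. The hypotheses there give (B) with $\gamma=1$, (S) with $s=0$, and (AR), in which we may take $\alpha<\mu-p$. Integrating (AR) gives $A\le C(1+|t|^{\mu-\alpha-p})$, and $G(r,t)\ge G(r,\sgn t)|t|^\mu>0$ for $|t|\ge1$. So (F2) holds with $\nu=\mu-\alpha$. Thus the hypotheses that give one solution in \cite{CS} give a positive solution, a negative solution, and two solutions with $k$ nodes for every $k\ge1$.

\begin{corollary}\label{cormodel}
In \eqref{model}, let $s>0$ and $p<\mu<(1+s)p^*$. Let $A_1,A_2,Q,V$ be measurable and lie between positive constants.
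\begin{itemize}
\item[\rm(i)] If $\mu\ge p(1+s)$, there is a full nodal family for every $\lambda>0$.
\item[\rm(ii)] If $\mu<p(1+s)$, there is a full nodal family for almost every $\lambda>0$. There is one for every $\lambda>0$ if $A_1,A_2,Q,V$ have limits at infinity.
\end{itemize}
If instead $p<N$, $\mu\ge(1+s)p^*$ and the coefficients are constant, there is no bound state on $[0,\infty)$.
\end{corollary}

For $p=2$ and $N=3$, the range $3<2(1+s)<\mu<6$ of \cite[Theorem 1.1]{CS} becomes $s>0$, $2<\mu<6(1+s)$. For $\mu<p(1+s)$ and coefficients without limits, we do not know whether exceptional values of $\lambda$ occur in the model.

Taking $A=1$, $q=1$ and (O3) in part (c) gives a semilinear result with no condition on $\nabla V$.

\begin{corollary}
Let $N\ge3$. Let $V$ be measurable, lie between positive constants and have a limit $V^\infty$ at infinity. Let $g\in C(\R)$ satisfy $g(t)=o(t)$ at $0$ and $-Ct^2\le tg(t)\le o(|t|^{2^*})$ as $|t|\to\infty$. If $G(t)-\frac12V^\infty t^2$ is as in {\rm(I)}, then $-\Delta u+V(|x|)u=g(u)$ has a full nodal family.
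\end{corollary}

The next result shows that ``almost every'' cannot be removed from (a), and that the sign condition on $f^\infty(\zeta_\pm)$ cannot be removed from (c).

\begin{proposition}\label{example}
There is an equation with $p=2$ and $A=1$ that satisfies {\rm(B), (S), (F), (M), (O)}, and {\rm(I)} except that $f^\infty(\zeta_\pm)=0$, for which $(P_1)$ has no bound state on $[0,\infty)$.
\end{proposition}

\paragraph{Method.}
Following Nehari \cite{Ne}, we treat the nodes as unknowns. Instead of minimizing on each nodal interval, we perform a single minimax in the nodes and the $k+1$ profiles together. We add a penalty that tends to $-\infty$ when a profile tends to zero. It produces a linking on a cube, similar to the product minimax of \cite{CR}, and it vanishes at every critical point. This is what replaces Nehari's monotonicity condition. Bounds for almost every $\lambda$ come from the monotonicity trick of Struwe and Jeanjean \cite{St,Je}; see \cite{PS} for an earlier quasilinear use. In part (c), the fixed number of nodes supplies the bounds that (AR) or a Pohozaev identity would otherwise give.

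\section{Estimates for the radial equation}

Fix $\Lambda>1$ and let $\lambda\in[1,\Lambda]$. In this section, constants depend on the coefficients only through the bounds and rates in (B) and (S). Put
\[
L=r^{N-1}\big(\tfrac1pA(r,u)|u'|^p-F(r,u)\big),\qquad
J_\lambda(u)=\frac1\lambda\int L\,dr=\frac1\lambda K(u)-\int G(r,u)\,dm .
\]
By (B), $|f|\le C_M|t|^{p-1}$ for $|t|\le M$, and there are $\delta,c>0$ with
\begin{equation}\label{small}
A+\tfrac1ptA_t\ge c,\qquad -tf\ge c|t|^p,\qquad -F\ge c|t|^p\qquad(0<|t|\le\delta).
\end{equation}
We extend bound states by zero beyond $b$. They satisfy Strauss's radial estimate
\begin{equation}\label{strauss}
|u(r)|^p\le p\int_r^\infty|u|^{p-1}|u'|\le Cr^{1-N}\int(|u'|^p+|u|^p)\,dm\le Cr^{1-N}K(u).
\end{equation}

\begin{lemma}\label{basic}
Let $u\not\equiv0$ be a solution on an interval.
\begin{itemize}
\item[\rm(i)] If $|u|\le M$ between $r_0$ and $r$, then
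\[
|w(r)|\le C_M\Big(|w(r_0)|+\Big|\int_{r_0}^r|u|^{p-1}dm\Big|\Big).
\]
If $|u|\le M$ on $[R,R+1]$ with $R\ge1$, then $r^{1-N}|w|+|u'|\le C_M$ there.
\item[\rm(ii)] $u$ and $w$ have no common zero. So the zeros of $u$ are isolated, and interior zeros are sign changes.
\item[\rm(iii)] On an interval where $|u|\le\delta$, the function $wu$ is strictly increasing, so $|u|$ has at most two monotone pieces there. Every nodal interval of a bound state contains a point where $|u|>\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $w(r)\neq0$. If $w$ vanishes between $r_0$ and $r$, replace $r_0$ by the zero there that is closest to $r$. Then $u$ is strictly monotone between $r_0$ and $r$, and
\begin{equation}\label{linear}
w'=\kappa w-r^{N-1}f(r,u),\qquad \kappa=\frac{A_t(r,u)u'}{pA(r,u)}.
\end{equation}
By monotonicity, $\int|\kappa|\le C_M\int_{-M}^M|t|^{\gamma-1}dt$. Variation of constants gives the first claim.

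In $[R,R+1]$ there is a point $r_0$ with $|w(r_0)|\le C_Mr_0^{N-1}$. Otherwise $u'$ would have a fixed sign and modulus greater than $2M$. The second claim now follows from the first.

(ii) Suppose $u(r_0)=w(r_0)=0$, and let $M_h=\max_{|r-r_0|\le h}|u|$. For small $h$, (i) gives $|u'|^{p-1}\le ChM_h^{p-1}$ on this set, also when $r_0=0$. Hence $M_h\le Ch^{p'}M_h$, so $M_h=0$ for small $h$. The set $\{u=w=0\}$ is therefore open and closed, and so it is empty.

(iii) Where $|u|\le\delta$, \eqref{small} gives
\[
(wu)'=r^{N-1}\big[(A+\tfrac1puA_t)|u'|^p-uf\big]\ge cr^{N-1}(|u'|^p+|u|^p).
\]
The sign of $|u|'$ is that of $wu$, which proves the first claim. For a bound state, $wu$ vanishes at each finite end of a nodal interval. Since $wu\in L^1$, it also tends to zero along a sequence $r\to\infty$. So $wu$ cannot be strictly increasing on a whole nodal interval.
\end{proof}

\begin{lemma}\label{sup}
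Let $u$ be a bound state, and let $M=\max|u|$ be attained at $r_*$. Let $\bar r>r_*$ be the first point where $|u|=M/2$.
\begin{itemize}
\item[\rm(i)] If \eqref{origin} holds, $M\ge2T$ and $\bar r<\rho$, then $M^{p(1+s)-1}\le C\,\bar r^{\,p}\,\hat g(M)$.
\item[\rm(ii)] If {\rm(S)} holds and $K(u)\le D$, then $M\le C(D)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Assume $u(r_*)=M$; the other case is symmetric. We have $w(r_*)=0$. Take $r\in(r_*,\bar r)$ with $w(r)<0$, and let $r_0\ge r_*$ be the last zero of $w$ before $r$. On $(r_0,r)$, $u$ decreases within $[M/2,M]$, and $\kappa\le C|u'|/u$ by \eqref{origin}. So the integral of $\kappa$ over any subinterval is at most $C\log2$.

Since $f\le\Lambda\hat g(M)$ there, \eqref{linear} gives $-w(r)\le Cr^N\hat g(M)$. Thus
\[
-u'\le C\big(r\,\hat g(M)M^{-ps}\big)^{1/(p-1)}\quad\text{a.e. on }(r_*,\bar r).
\]
Integrating over $(r_*,\bar r)$ proves (i).

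(ii) If $p>N$, H\"older's inequality gives $|u(r)|\le CD^{1/p}$ for $r\le1$, and \eqref{strauss} covers $r\ge1$. Let $p\le N$ and let $M$ be large. Then $\bar r<\rho$ by \eqref{strauss}. For $r<\rho$ we have $|(|u|^{1+s})'|^p\le CA|u'|^p$, so
\[
(M/2)^{1+s}\le|u(\rho)|^{1+s}+CD^{1/p}\Big(\int_{\bar r}^\rho r^{-\frac{N-1}{p-1}}dr\Big)^{1/p'},
\]
and $|u(\rho)|$ is bounded by \eqref{strauss}.

If $p<N$, this gives $\bar r^{\,p}\le CM^{-(1+s)(p^*-p)}$. Then (i) yields $\hat g(M)\ge cM^{(1+s)p^*-1}$. If $p=N$, it gives $\log(1/\bar r)\ge cM^{(1+s)p'}$. Then (i) yields $\log\hat g(M)\ge cM^{(1+s)p'}$. In both cases (S) bounds $M$.
\end{proof}

We write $(A^n,V^n,g^n)\to(A,V,g)$ if (B) holds uniformly in $n$ and, for a.e.\ $r$, the following hold: $V^n\to V$; $A^n\to A$ and $g^n\to g$ locally uniformly in $t$; and $A^n_t\to A_t$ locally uniformly in $t\ne0$. The corresponding functionals are $K^n$ and $J^n_\lambda$. In the next two lemmas, $u_n$ solves the equation with such coefficients and with parameter $\lambda_n\to\lambda$.

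\begin{lemma}\label{closure}
Let $u_n$ be solutions on $[a_n,R]$, where $a_n\to0$, with $u_n$ and $u_n'$ uniformly bounded. Extend $u_n$ and $w_n$ as constants to $[0,a_n]$. Along a subsequence, $(u_n,w_n)\to(u,w)$ uniformly and $u_n'\to u'$ a.e., where $u$ solves the limit equation on $[0,R]$.
\end{lemma}

\begin{proof}
Consider the components of $\{|u_n|<\delta\}$ that meet $\{|u_n|\le\delta/2\}$. By the Lipschitz bound their lengths are bounded below, so their number is bounded. By Lemma \ref{basic}(iii), for $\eta\le\delta/2$,
\begin{equation}\label{ui}
\int_{\{|u_n|<\eta\}}|A^n_t(r,u_n)||u_n'|^p\,dr\le C\int_{\{0<|u_n|<\eta\}}|u_n|^{\gamma-1}|u_n'|\,dr\le C\eta^\gamma .
\end{equation}
Outside this set the integrand is at most $C_\eta$. So $(w_n')$ is equi-integrable, and the Arzel\`a--Ascoli theorem gives uniform limits $u$ and $w$.

The first equation in \eqref{ode} shows that $u_n'$ converges a.e.\ and boundedly, so that equation passes to the limit. The term $A_t^n(r,u_n)|u_n'|^p$ converges a.e.\ on $\{u\ne0\}$ to $A_t(r,u)|u'|^p$. By \eqref{ui} it tends to zero in $L^1(\{u=0\})$. Vitali's theorem gives the second equation.
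\end{proof}

\begin{lemma}\label{compact}
Suppose also that {\rm(S)} holds uniformly in $n$. Let $u_n$ be bound states of type $(k,\sigma)$ on $[a_n,b_n]$, where $0\le a_n\to0$ and $b_n\to\infty$ (we allow $b_n=\infty$). If $K^n(u_n)$ is bounded, the limit equation has a bound state $u$ of type $(k,\sigma)$ on $[0,\infty)$ with $J_\lambda(u)\le\limsup J^n_{\lambda_n}(u_n)$.
\end{lemma}

\begin{proof}
By Lemma \ref{sup} the $u_n$ are uniformly bounded. Lemma \ref{basic}(i) with $r_0=a_n$ gives $|u_n'|^{p-1}\le Cr$. By Lemma \ref{closure}, a subsequence converges locally uniformly to a bounded solution $u$ with $w(0)=0$. Fatou's lemma gives $K(u)<\infty$.

By \eqref{strauss}, $u(\infty)=0$ and there is $R$ with $|u_n|\le\delta$ on $[R,\infty)$ for all $n$. The Lagrangians are nonnegative on $[R,\infty)$ and converge boundedly a.e.\ on $[0,R]$. This gives the energy inequality.

Each nodal interval of $u_n$ contains a point of $[0,R]$ where $|u_n|>\delta$. In the limit we get points $y_0<\dots<y_k$ with $\sigma(-1)^ju(y_j)\ge\delta$. So $u\not\equiv0$, and $u$ has at least $k$ zeros. By Lemma \ref{basic}(ii), $u(0)\ne0$ and every zero of $u$ is a sign change. Sign changes persist under locally uniform approximation. Hence $u$ has exactly $k$ zeros, and $\sigma u(0)>0$.
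\end{proof}

\section{The minimax construction}

Fix $(k,\sigma)$ and put $\sigma_j=(-1)^j\sigma$ for $0\le j\le k$. This section proves the following.

\begin{proposition}\label{ae}
There is a constant $E_*$ such that, for a.e.\ $\lambda\in(1,\Lambda)$, there is a bound state $u$ of type $(k,\sigma)$ on $[0,\infty)$ with $J_\lambda(u)\le E_*$.
\end{proposition}

Theorem \ref{main}(a) follows by taking the union of the exceptional sets over $k$, $\sigma$ and integers $\Lambda$.

\subsection*{Step 1. Test paths}

We find points $0<x_0<\dots<x_{k+1}$ and continuous paths $\varphi_j:[0,1]\to W_0^{1,p}(x_j,x_{j+1})$ of uniformly Lipschitz functions with the following properties: $\varphi_j(0)=0$, $\varphi_j(\tau)\ne0$ for $\tau>0$, $\sigma_j\varphi_j\ge0$, and
\begin{equation}\label{paths}
J_1(\varphi_j(1))+\sum_{i\ne j}\max_\tau J_1(\varphi_i(\tau))\le-3\qquad(0\le j\le k).
\end{equation}

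Under (F2), take the $x_j$ in the given interval. Choose nonzero Lipschitz functions $\psi_j\in W_0^{1,p}(x_j,x_{j+1})$ with $\sigma_j\psi_j\ge0$. Since $K(\tau\psi_j)=O(\tau^\nu)$, Fatou's lemma gives $J_1(\tau\psi_j)\to-\infty$ as $\tau\to\infty$. In particular $\sup_{\tau\ge0}J_1(\tau\psi_j)<\infty$. Take $\varphi_j(\tau)=\tau R\psi_j$ with $R$ large.

Under (F1), take $x_j=(j+1)R$. For $0\le l\le R-2$, let $\psi_{j,l}$ be the trapezoid that equals $\xi_{\sigma_j}$ on $[x_j+1,x_j+1+l]$ and vanishes outside $[x_j,x_j+2+l]$. The path first follows the segment from $0$ to $\psi_{j,0}$, and then increases $l$ to $R-2$. For large $R$ the plateau contributes nonpositive energy. So $J_1\le CR^{N-1}$ along the path, and $J_1\le CR^{N-1}-cR^N$ at its end. This gives \eqref{paths} for large $R$.

\subsection*{Step 2. Regularization}

Choose $0\le\omega\in C_c^\infty(0,1)$ with integral $1$. Choose an odd increasing $C^1$ function $\chi$ with $\chi(t)=t^{2/\gamma}$ for small $t>0$ and $\chi(t)=t$ for $t\ge1$. Put
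\[
A^n(r,t)=\int_0^1A\Big(r+\frac yn,\frac{\chi(nt)}n\Big)\omega(y)\,dy,\qquad
g^n(r,t)=\int_0^1g\Big(r+\frac yn,t\Big)\omega(y)\,dy,
\]
and define $V^n$ in the same way as $g^n$.

The function $|\chi|^{\gamma-1}\chi'$ is at most $C|t|^{\gamma-1}$ and tends to zero at $t=0$. Hence $A^n$, $V^n$ and $G^n$ are $C^1$ in all their variables, and (B) holds uniformly. For large $n$, (S) holds uniformly with $\rho/2$ and $\max(T,1)$ in place of $\rho$ and $T$, because averaging preserves its inequalities.

Apply Lebesgue's differentiation theorem to $r\mapsto A(r,\cdot)$, $g(r,\cdot)$ and $A_t(r,\cdot)$, with values in the separable spaces of continuous functions on compact $t$-intervals (not containing $0$ in the case of $A_t$), and to $V$. It gives $(A^n,V^n,g^n)\to(A,V,g)$.

By dominated convergence, $J_1^n\to J_1$ uniformly on the test paths. So for large $n$, \eqref{paths} holds for $J_1^n$ with $-2$ in place of $-3$, and
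\[
\sum_j\max_\tau J_1^n(\varphi_j(\tau))\le E_*:=1+\sum_j\max_\tau J_1(\varphi_j(\tau)).
\]
In Steps 3--6 we fix such an $n$, with $[x_0,x_{k+1}]\subset(1/n,n)$, and drop the superscript $n$. The generic constants in these steps may depend on $n$.

\subsection*{Step 3. The penalized functional}

Let $E_0=\{v\in W^{1,p}(0,1):v(1)=0\}$, and let $E_j=W_0^{1,p}(0,1)$ for $j\ge1$. We use the norm $\|v\|=\|v'\|_{L^p}$, so $\max|v|\le\|v\|$. Let $\mathcal O$ be the open subset of $\R^k\times E_0\times\dots\times E_k$ consisting of the points $z=(r_1,\dots,r_k;v_0,\dots,v_k)$ with
\[
r_0:=1/n<r_1<\dots<r_k<r_{k+1}:=n,\qquad v_j\ne0\ \text{ for all }j.
\]
Put $\ell_j=r_{j+1}-r_j$ and $u_j(r)=v_j((r-r_j)/\ell_j)$ on $[r_j,r_{j+1}]$. Let $K(z)=\sum_jK(u_j)$.

Let $G_j=G$ where $\sigma_jt\ge0$, and $G_j=0$ elsewhere. This is a $C^1$ function, because $G=G_r=g=0$ at $t=0$. Define
\[
\Psi_\lambda(z)=\frac1\lambda K(z)-\sum_j\int_{r_j}^{r_{j+1}}G_j(r,u_j)\,dm+\sum_j\beta(\|v_j\|),\qquad
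\beta(x)=-\big(\log^+(\delta/x)\big)^2 .
\]
The function $\beta$ is $C^1$ and nondecreasing on $(0,\infty)$. It vanishes for $x\ge\delta$, and $\beta(0+)=-\infty$.

Substitute $r=r_j+\ell_jy$ and use $E_j\subset C[0,1]$. This shows that $K$ and $\Psi_\lambda$ are $C^1$ on $\mathcal O$, and that
\begin{equation}\label{coerc}
K(z)\ge c\sum_j\ell_j^{1-p}\|v_j\|^p .
\end{equation}

Consider $S_D=\{z\in\mathcal O:K\le D,\ \Psi_\lambda\ge-1\}$. On this set \eqref{coerc} bounds $\|v_j\|$ from above, so the $G_j$-terms are bounded. Then $\Psi_\lambda\ge-1$ bounds each $\beta(\|v_j\|)$ from below, so $\|v_j\|\ge c$. Now \eqref{coerc} gives $\ell_j\ge c$. Thus $S_D$ is bounded and has positive distance from $\partial\mathcal O$, and $K'$ is bounded on $S_D$.

The Palais--Smale condition holds in $S_D$. Indeed, let $z^i\in S_D$ with $\Psi_\lambda'(z^i)\to0$. Along a subsequence, the nodes and the norms $\|v^i_j\|$ converge, and $v_j^i\to v_j$ weakly and uniformly. Test with $v_j^i-v_j$. The terms in which the test function is not differentiated tend to zero, since their other factors are bounded in $L^1$. There remains
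\[
\int_0^1e_i\,|(v_j^i)'|^{p-2}(v_j^i)'\,(v_j^i-v_j)'\,dy\to0 .
\]
Here the weights $e_i$, which include the nonnegative contribution of $\beta$, converge uniformly to a positive continuous function $e$. Convexity gives $\limsup\int e|(v_j^i)'|^p\le\int e|v_j'|^p$. Uniform convexity then gives strong convergence.

\subsection*{Step 4. Critical points are bound states of type $(k,\sigma)$}

Let $\Psi_\lambda'(z)=0$. If $\|v_j\|\le\delta$, then $|u_j|\le\delta$. In that case \eqref{small} and $\beta'\ge0$ give $\langle\partial_{v_j}\Psi_\lambda(z),v_j\rangle>0$, which is impossible. So the penalty vanishes near $z$.

Hence $u_j$ solves \eqref{ode} with $g$ replaced by $\partial_tG_j$, and $w_0(r_0)=0$ is the natural boundary condition. Since the coefficients are continuous, $u_j$ and $w_j$ are $C^1$.

Test the equation with $\psi(u_j)$, where $\psi(t)=te^{C|t|}$ for $\sigma_jt<0$ and $\psi(t)=0$ otherwise. For large $C$ we have $A\psi'+\frac1pA_t\psi\ge0$ on the range of $u_j$. Therefore $\int V|u_j|^{p-2}u_j\psi(u_j)\,dm\le0$, and so $\sigma_ju_j\ge0$. Thus $u_j$ solves the untruncated equation.

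By Lemma \ref{basic}(ii), $\sigma_ju_j>0$ on $(r_j,r_{j+1})$ and $\sigma u_0(r_0)>0$. For $1\le j\le k$, both $w_{j-1}(r_j)$ and $w_j(r_j)$ are nonzero and have the sign $\sigma_j$. It remains to show that they have the same modulus.

The system \eqref{ode} is Hamiltonian, with the $C^1$ Hamiltonian
\[
H(r,t,w)=\tfrac1{p'}\big(r^{N-1}A(r,t)\big)^{-1/(p-1)}|w|^{p'}+r^{N-1}F(r,t).
\]
So $H_j(r):=H(r,u_j,w_j)=u_j'w_j-L$ satisfies $H_j'=H_r=-L_r$, where $L_r$ is the explicit derivative in $r$. With $v_j$ fixed, differentiate the rescaled integral:
\[
\frac{\partial}{\partial r_{j+1}}\int_{r_j}^{r_{j+1}}L\,dr
=\frac1{\ell_j}\int_{r_j}^{r_{j+1}}\big(L-u_j'w_j+(r-r_j)L_r\big)dr=-H_j(r_{j+1}).
\]
In the same way, the derivative in $r_j$ is $H_j(r_j)$. Stationarity in $r_j$ therefore says that $H_{j-1}(r_j)=H_j(r_j)$. Both profiles vanish at $r_j$, so $|w_{j-1}(r_j)|=|w_j(r_j)|$.

The $u_j$ thus glue to a bound state $u$ of type $(k,\sigma)$ on $[1/n,n]$, with $K(u)=K(z)$ and $J_\lambda(u)=\Psi_\lambda(z)$.

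\subsection*{Step 5. Linking}

For $\tau$ in the cube $\mathcal C=[\eps,1]^{k+1}$, let $h_0(\tau)\in\mathcal O$ have nodes $x_1,\dots,x_k$ and profiles $u_j=\varphi_j(\tau_j)$, extended by zero. Since $\lambda\ge1$,
\[
\Psi_\lambda(h_0(\tau))\le\sum_jJ_1(\varphi_j(\tau_j))+\sum_j\beta(\|v_j\|)\le E_* .
\]

On the face $\tau_j=1$ we have $\Psi_\lambda\circ h_0\le-2$. On that face we also have $\|v_j\|>\delta$, because $J_1(\varphi_j(1))<0$ forces $\max|\varphi_j(1)|>\delta$. Fix $\eps$, independently of $\lambda$, so small that $\beta(\|v_j\|)\le-E_*-2$ on the face $\tau_j=\eps$ for every $j$. On that face $\Psi_\lambda\circ h_0\le-2$ and $\|v_j\|<\delta$.

Let $\Gamma$ be the set of continuous maps $h:\mathcal C\to\mathcal O$ that equal $h_0$ on $\partial\mathcal C$, and put
\[
c_n(\lambda)=\inf_{h\in\Gamma}\max_{\mathcal C}\Psi_\lambda\circ h .
\]
By the Poincar\'e--Miranda theorem, each $h(\mathcal C)$ contains a point with $\|v_j\|=\delta$ for all $j$. At that point $\Psi_\lambda\ge0$, by \eqref{small}. So $c_n$ maps $[1,\Lambda]$ into $[0,E_*]$. It is nonincreasing because $K\ge0$.

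\subsection*{Step 6. The monotonicity trick}

Suppose that $c_n$ is differentiable at $\lambda\in(1,\Lambda)$. Put $\bar c=c_n(\lambda)$ and $D=\lambda^2|c_n'(\lambda)|+1$. We claim that $\Psi_\lambda$ has a critical point at level $\bar c$ with $K\le D+4$.

Take $\lambda'<\lambda$ close to $\lambda$, and put $d=1/\lambda'-1/\lambda$. Then $c_n(\lambda')\le\bar c+Dd$. Choose $h\in\Gamma$ with $\Psi_{\lambda'}\circ h\le\bar c+(D+1)d$. Since $\Psi_\lambda=\Psi_{\lambda'}-dK$, on $h(\mathcal C)$ we have
\begin{equation}\label{mt}
\Psi_\lambda\le\bar c+(D+1)d,\qquad\text{and}\qquad K\le D+2\ \text{ wherever }\ \Psi_\lambda\ge\bar c-d .
\end{equation}

Suppose the claim is false. By Step 3 there is $\eta\in(0,\frac12)$ such that $\|\Psi_\lambda'\|\ge\eta$ on
\[
U=\{K\le D+4,\ |\Psi_\lambda-\bar c|\le2\eta\}\subset S_{D+4}.
\]
Cutting off a pseudo-gradient field gives a locally Lipschitz field $Y$, zero outside $U$, with $\|Y\|\le1$ and $\langle\Psi_\lambda',Y\rangle\ge0$, and with
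\[
\langle\Psi_\lambda',Y\rangle\ge\eta/2\quad\text{on }U'=\{K\le D+3,\ |\Psi_\lambda-\bar c|\le\eta\}.
\]
By Step 3 the flow of $-Y$ exists in $\mathcal O$ for all times. It fixes $h_0(\partial\mathcal C)$. Since $K'$ is bounded on $U$, there is $t_0>0$, independent of $d$, such that $K$ changes by at most $1$ in time $t_0$.

Take $d$ so small that $(D+2)d<\min(\eta,\eta t_0/2)$. Suppose a trajectory starting on $h(\mathcal C)$ has $\Psi_\lambda\ge\bar c-d$ at time $t_0$. By \eqref{mt} it lies in $U'$ during $[0,t_0]$. So $\Psi_\lambda$ drops along it by at least $\eta t_0/2>(D+2)d$, contradicting \eqref{mt}. Hence the deformed map belongs to $\Gamma$ and has maximum below $\bar c$. This contradiction proves the claim.

\subsection*{Step 7. Removing the regularization}

We have $\int_1^\Lambda|c_n'|\,d\lambda\le E_*$ for all large $n$. By Fatou's lemma, for a.e.\ $\lambda$ all the $c_n$ are differentiable at $\lambda$ and $\liminf_n|c_n'(\lambda)|<\infty$. For such $\lambda$, Steps 4 and 6 give bound states $u_n$ of type $(k,\sigma)$ on $[1/n,n]$ with $J^n_\lambda(u_n)\le E_*$, and $K^n(u_n)$ is bounded along a subsequence. Lemma \ref{compact} now proves Proposition \ref{ae}. \qed

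\section{Proof of Theorem \ref{main}(b) and (c)}

By Proposition \ref{ae} there are $\lambda_n\downarrow1$ and bound states $u_n$ of $(P_{\lambda_n})$ on $[0,\infty)$, of type $(k,\sigma)$, with
\begin{equation}\label{upper}
\int_0^\infty L\,dr\le C .
\end{equation}
From now on constants do not depend on $n$, and we often omit the index. By Lemma \ref{compact} it suffices to bound $K(u_n)$. We write $K_I$ for the part of $K$ over an interval $I$.

For a continuous piecewise linear function $\theta$, \eqref{ode} gives
\begin{equation}\label{mult}
L-(w\theta(u))'=r^{N-1}\Big[\big(\tfrac1pA-\theta'A-\tfrac1p\theta A_t\big)|u'|^p+\theta f-F\Big]\quad\text{a.e.}
\end{equation}

\subsection*{Part (b)}
Take $\theta(t)=t/\mu$. By (AR), the bracket in \eqref{mult} is at least
\[
\frac{\alpha}{p\mu}A|u'|^p+\Big(\frac1p-\frac1\mu\Big)V|u|^p .
\]
Integrate, using $w(0)=0$ and $wu\in L^1$. This gives $cK(u_n)\le\int_0^\infty L\,dr\le C$. \qed

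\subsection*{Part (c)}

\paragraph{Step 1. A multiplier at infinity.}
Choose $0<\eta<\min|\zeta_\pm|$ such that $tf^\infty(t)>0$ for $|t-\zeta_\pm|\le\eta$. Put
\[
\theta(t)=\eps\big[(t-\zeta_++\eta)^+-(\zeta_-+\eta-t)^+\big].
\]
Fix $\eps>0$ so small that the coefficient of $|u'|^p$ in the bracket of \eqref{mult} is at least $A/(2p)$ for all $r$ and all $t\in[\zeta_--\eta,\zeta_++\eta]$.

The function $\theta f^\infty-F^\infty$ is positive on $[\zeta_-,\zeta_+]\setminus\{0\}$. So for some $\eta'\in(0,\eta]$ it is positive on $Z\setminus\{0\}$, where $Z=[\zeta_--\eta',\zeta_++\eta']$. Near $t=0$ we have $\theta=0$, and \eqref{small} applies. On the rest of $Z$ we use the uniform convergence in (I). Together these give
\begin{equation}\label{Z}
\theta f-F\ge c|t|^p\qquad\text{for }t\in Z\text{ and all large }r\text{ and }n.
\end{equation}

\paragraph{Step 2. There is $R$ such that $u_n(r)\in Z$ for all $r\ge R$ and all $n$.}
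Suppose not. Since $u_n(\infty)=0$, along a subsequence there is a last point $y_n$ with $u_n(y_n)\in\partial Z$, and $y_n\to\infty$. The functions $U_n(y)=u_n(y_n+y)$, $y\ge0$, take values in $Z$. They are uniformly Lipschitz by Lemma \ref{basic}(i).

Divide \eqref{ode} by $y_n^{N-1}$, so that the weight becomes $(1+y/y_n)^{N-1}\to1$. The proof of Lemma \ref{closure} applies unchanged. It gives a locally uniform limit $U:[0,\infty)\to Z$ of class $C^1$, with $U(0)\in\partial Z$ and
\[
W=A^\infty(U)|U'|^{p-2}U',\qquad W'=\tfrac1pA_t^\infty(U)|U'|^p-f^\infty(U).
\]

The Hamiltonian $H=\frac1{p'}A^\infty(U)|U'|^p+F^\infty(U)$ is continuous, and it is locally constant where $U\ne0$. Also $H(0)\ge F^\infty(U(0))>0$. A zero of $U$ at which $H>0$ is simple, hence isolated. So the set $\{H=H(0)\}$ is open and closed. Thus $H$ is a positive constant and all zeros of $U$ are simple.

Suppose that $U>0$ on a half-line. At a zero of $W$ in it we have $F^\infty(U)=H>0$, so $U>\zeta_+$ and $W'=-f^\infty(U)<0$. Hence $W$ vanishes at most once there, and $U$ is eventually monotone, with a limit $l\in Z$. Since $H$ is constant, $|U'|$ has a limit, which must be $0$. Then $F^\infty(l)=H>0$, so $l>\zeta_+$ and $W'\to-f^\infty(l)<0$. This contradicts $W\to0$. In the same way $U$ cannot be negative on a half-line.

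So $U$ changes sign infinitely often. This is impossible, because each $u_n$ has only $k$ zeros.

\medskip
Enlarge $R\ge1$ and discard finitely many $n$, so that \eqref{Z} holds for $r\ge R$. By Lemma \ref{basic}(i), $w_n(R)$ is bounded. Integrating \eqref{mult} gives
\begin{equation}\label{tail}
\int_R^\infty L\,dr\ge cK_{(R,\infty)}(u_n)-C .
\end{equation}

\paragraph{Step 3. For each $a\in(0,R)$, $(u_n,w_n)$ is uniformly bounded on $[a,R]$.}
The zeros of $u_n$ cut $[a,R]$ into at most $k+1$ intervals. Going through them from right to left, it suffices to prove the following.

\emph{If $u$ does not change sign on $[r_1,r_2]\subset[a,R]$ and $|u(r_2)|+|w(r_2)|\le D$, then $|u|+|w|\le C(D)$ on $[r_1,r_2]$.}

Assume $u\ge0$; the other case is symmetric. Take $q$ and $T$ from (M) for $[a,R]$, and put $T'=\max(T,D)+1$. Suppose $u(r_0)>T'$ for some $r_0\in[r_1,r_2]$, and let $r_3\in(r_0,r_2)$ be the first later point with $u=T'$.

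If $w(r_3)<0$, move to the right until $w$ vanishes or $r_2$ is reached. On this stretch $0\le u\le T'$, and at its end $|w|\le D$. So Lemma \ref{basic}(i) gives $w(r_3)\ge-C(D)$. This bound is trivial if $w(r_3)\ge0$.

On $[r_0,r_3]$, (M) gives
\[
\Big(\frac w{u^q}\Big)'=r^{N-1}\,\frac{(\frac1puA_t-qA)|u'|^p-uf}{u^{q+1}}\le C .
\]
Integrating backwards from $r_3$, we get $w\ge-C(D)u^q$ on $[r_0,r_3]$. Since $A\ge u^{q+1-p}/C$ and $r\ge a$, it follows that $-u'\le C(D)u$. Hence $u(r_0)\le T'e^{C(D)R}$. This bounds $u$ on $[r_1,r_2]$, and Lemma \ref{basic}(i) then bounds $w$.

\paragraph{Step 4. The origin.}
We show that, for some small $\rho\in(0,R)$,
\begin{equation}\label{core}
\int_0^\rho L\,dr\ge cK_{(0,\rho)}(u_n)-C .
\end{equation}

\emph{Case} (O1). By Steps 2 and 3, the $u_n$ are uniformly bounded on $[a,\infty)$ for each $a>0$. If $\max|u_n|\to\infty$ along a subsequence, the radii $\bar r$ of Lemma \ref{sup} therefore tend to zero. But Lemma \ref{sup}(i) and (O1) give $\bar r\ge c$. So the $u_n$ are uniformly bounded on $[0,\infty)$, and \eqref{core} follows.

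\emph{Case} (O2). Choose $\mu'$ with $\max(p,\mu-\alpha)<\mu'<\mu$, and take $\theta(t)=(|t|-T)^+\sgn(t)/\mu'$. For $|t|<T$ the coefficient of $|u'|^p$ in the bracket of \eqref{mult} is $A/p$. For $|t|>T$ it is
\[
\frac1{p\mu'}\Big[\frac T{|t|}(\mu'-p)A+\Big(1-\frac T{|t|}\Big)\big((\mu'-p)A-tA_t\big)\Big]\ge cA .
\]
For large $|t|$ we have $tg\ge0$, so $\theta g\ge tg/\mu\ge G$. Since $|\theta|\le|t|/\mu'$, it follows that $\theta f-F\ge c|t|^p-C$ for all $t$. Integrate \eqref{mult} over $(0,\rho)$. The boundary term is bounded by Step 3, and \eqref{core} follows.

\emph{Case} (O3). Put $P=\frac1{p'}A(u)|u'|^p+\lambda G(u)$. This function is continuous on $(0,\rho)$ and bounded near $0$. Away from the finitely many zeros of $u$ it is locally absolutely continuous, and \eqref{ode} gives
\[
P'=-\frac{N-1}rA|u'|^p+V|u|^{p-2}uu' .
\]
Hence we have the local Pohozaev identity
\begin{equation}\label{poh}
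L+\frac{(r^NP)'}N=r^{N-1}\Big[\frac1NA|u'|^p+\frac1pV|u|^p+\frac rNV|u|^{p-2}uu'\Big].
\end{equation}
Decrease $\rho$ so that, by Young's inequality, the bracket is at least $c(A|u'|^p+V|u|^p)$ for $r\le\rho$. Since $P(\rho)$ is bounded by Step 3, integration gives \eqref{core}.

\medskip
On $[\rho,R]$ the integrands of $K$ and $J_\lambda$ are bounded, by Step 3. Adding \eqref{tail} and \eqref{core} and using \eqref{upper}, we conclude that $K(u_n)$ is bounded. \qed

\section{The model equation and the counterexample}

\begin{proof}[Proof of Corollary \ref{cormodel}]
A positive constant factor can be absorbed into $Q$. So it suffices to treat $\lambda=1$, or a.e.\ $\lambda\ge1$ for the almost-everywhere statement. Condition (B) holds with $\gamma=\min(1,ps)$, and (S) and (F1) hold. Also $0\le tA_t\le psA$. Theorem \ref{main}(a) gives the almost-everywhere statement.

If $\mu>p(1+s)$, then (AR) holds with $\alpha=\mu-p(1+s)$.

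If $\mu\le p(1+s)$, then (O1) holds. So does (M), with $q=p(1+s)-1\ge s$. If the coefficients have limits, then (I) holds, and Theorem \ref{main}(c) applies.

If $\mu=p(1+s)$, limits are not needed. In that case $(\mu-p)A-tA_t=psA_1$. So \eqref{mult} with $\theta=t/\mu$, together with \eqref{upper}, bounds $\int(|u_n'|^p+|u_n|^p)\,dm$. By \eqref{strauss}, the $u_n$ are uniformly bounded on each $[a,\infty)$ with $a>0$. The argument of Case (O1) bounds them on $[0,\infty)$. Hence $K(u_n)$ is bounded, and Lemma \ref{compact} applies.

Finally, let the coefficients be constant and let $u$ be a bound state. Integrate \eqref{poh} over $(0,\infty)$. The two terms containing $V$ cancel after an integration by parts. The boundary terms vanish along a sequence $r\to\infty$, because $|P|+|u|^p\in L^1(dm)$. Comparing with \eqref{mult} for $\theta=t/\mu$, we get
\[
\frac1N\int A|u'|^p\,dm=\int_0^\infty L\,dr\ge\Big(\frac1p-\frac{1+s}\mu\Big)\int A|u'|^p\,dm+\Big(\frac1p-\frac1\mu\Big)\int V|u|^p\,dm .
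\]
If $\mu\ge(1+s)p^*$, then $\frac1p-\frac{1+s}\mu\ge\frac1N$. This forces $u=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Let $h(t)=t-t^3$ and $R=2(N-1)$. For $r<R$ put $V=1$ and $f(r,t)=-t$. For $r\ge R$ put $V=1-(N-1)/r$ and
\[
f(r,t)=\begin{cases}-h(t)h'(t)+\frac{N-1}r\,h(t),&|t|\le1,\\ (|t|-1)\sgn t,&|t|\ge1.\end{cases}
\]
Let $g=f+Vt$. Then $g=O(|t|^3)$ at $0$, $g=0$ for $r<R$, and $tg\ge0$ for $|t|\ge1$. The limit $F^\infty$ equals $-h^2/2$ on $[-1,1]$ and $(|t|-1)^2/2$ outside. So all the stated hypotheses hold, with $\zeta_\pm=\pm1$.

Suppose that $u$ is a bound state. Let $(R_1,\infty)$ be the maximal half-line in $(R,\infty)$ on which $|u|<1$. There, $z=u'+h(u)$ satisfies
\[
z'=\Big(h'(u)-\frac{N-1}r\Big)z .
\]
The coefficient tends to $1$ as $r\to\infty$, and $z\in L^2$. So $z\equiv0$, that is, $u'=-h(u)$ on $(R_1,\infty)$. Since $\pm1$ are equilibria of this equation, $|u(R_1)|<1$. Thus $R_1=R$ and $u(R)u'(R)\le0$.

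On $(0,R)$ we have $(wu)'=r^{N-1}(|u'|^2+u^2)$ and $w(0)=0$. Hence $u=0$ on $(0,R)$. This contradicts Lemma \ref{basic}(ii).
\end{proof}

\end{document}
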